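\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Evs}{\operatorname{Evs}}
\newcommand{\RPhi}{\operatorname{R\Phi}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\ABV}{\mathrm{ABV}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Vogan's conjecture by way of kernel flags]{Vogan's conjecture for irreducible
parameters of $p$-adic general linear groups, by way of kernel flags}
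\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cunningham and Ray that the Arthur packet of an
irreducible Arthur parameter of $p$-adic $\GL_n$ is an ABV-packet. The proof resolves each
orbit closure by flags of kernels and ends with a degree count in a truncated polynomial
ring. It uses no Fourier transform, no Zelevinsky involution and no multisegment
combinatorics.
\end{abstract}

\maketitle

\section{Introduction}

Vogan \cite{Vog} proposed a description of the Arthur packets of a $p$-adic group in terms
of perverse sheaves on a moduli space of Langlands parameters. In the form given in
\cite[Section 8.3, Conjecture 1(a)]{CFMMX}, his conjecture says that Arthur packets agree
with ABV-packets, which are defined by vanishing cycles. Cunningham and Ray \cite{CR22}
proved this for irreducible Arthur parameters of $\GL_n$. In this paper we give a simpler
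proof of their theorem.

\subsection{Irreducible parameters and their A-packets}
Let $F$ be a $p$-adic field with Weil group $W_F$, and let $G=\GL_n$. An Arthur parameter
$\psi:W_F\times\SL_2(\CC)\times\SL_2(\CC)\to\GL_n(\CC)$ is \emph{irreducible} if it is
irreducible as a representation. We fix such a parameter and write
\begin{equation}\label{psi}
\psi(w,g_1,g_2)=\rho(w)\otimes\Sym^d(g_1)\otimes\Sym^a(g_2),
\end{equation}
with $\rho$ an irreducible representation of $W_F$ and $a,d\geq 0$. Its Langlands parameter
and infinitesimal parameter are
\[
\phi_\psi(w,g)=\psi(w,g,t_w),\qquad \lambda(w)=\psi(w,t_w,t_w),\qquad
\text{where } t_w=\operatorname{diag}(|w|^{1/2},|w|^{-1/2}).
\]
The A-packet $\Pi_\psi(G(F))$ has one element, the representation $\pi_\psi$ with Langlands
parameter $\phi_\psi$; see \cite[Chapter 1]{Art}.

\subsection{Representations and orbits}
The Vogan variety of $\lambda$ and its dual are the vector spaces
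\begin{align*}
V&=\{x\in\mathfrak{gl}_n(\CC):\Ad(\lambda(w))x=|w|\,x\text{ for all }w\in W_F\},\\
V^*&=\{\xi\in\mathfrak{gl}_n(\CC):\Ad(\lambda(w))\xi=|w|^{-1}\xi\text{ for all }w\in W_F\}.
\end{align*}
We regard $\xi\in V^*$ as the function $x\mapsto\tr(\xi x)$ on $V$; rescaling this pairing
has no effect on what follows. The centralizer $H$ of $\lambda$ in $\GL_n(\CC)$ acts on $V$
by conjugation. Let $\Pi_\lambda(G(F))$ be the set of classes of irreducible smooth
representations with infinitesimal parameter $\lambda$. The local Langlands correspondence
gives a bijection $\pi\mapsto C_\pi$ from $\Pi_\lambda(G(F))$ to the set of $H$-orbits in
$V$, and the simple perverse sheaf attached to $\pi$ is $\IC(\1_{C_\pi})$, where $\1$ is the
constant sheaf \cite[Section 4]{CFMMX}.

Let $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$f=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Differentiating $\psi$ on
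$\SL_2(\CC)\times\SL_2(\CC)$ gives
\[
x_\psi=\mathrm{d}\psi(e,0)\in V,\qquad \xi_\psi=\mathrm{d}\psi(0,f)\in V^*.
\]
The orbit of $\pi_\psi$ is $C_\psi=H\cdot x_\psi$.

\subsection{ABV-packets and Vogan's conjecture}
The ABV-packet of $\phi_\psi$ is
\[
\Pi^{\ABV}_{\phi_\psi}(G(F))=\{\pi\in\Pi_\lambda(G(F)):\Evs_\psi\IC(\1_{C_\pi})\neq0\},
\]
where $\Evs_\psi$ is the functor of \cite[Section 7.10]{CFMMX}. We use two facts about this
functor, neither of which is special to $\GL_n$ or to irreducible parameters.
\begin{itemize}
\item[(E1)] As a vector space, $\Evs_\psi\mathcal P$ is a cohomology group of the stalk
$(\RPhi_{\xi_\psi}\mathcal P)_{x_\psi}$, where $\RPhi_{\xi_\psi}$ denotes vanishing cycles
for the function $\xi_\psi:V\to\CC$ \cite[Equations 7.6, 7.22, 7.24]{CFMMX}.
\item[(E2)] $\Evs_\psi\IC(\1_{C_\psi})\neq0$ \cite[Theorem 7.19]{CFMMX}.
\end{itemize}

The result we prove is the main theorem of \cite{CR22}.

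\begin{introtheorem}[Theorem \ref{main}]
For every irreducible Arthur parameter $\psi$ of $G=\GL_n$ over $F$,
\[
\Pi_\psi(G(F))=\Pi^{\ABV}_{\phi_\psi}(G(F)).
\]
\end{introtheorem}

As in \cite{CR22}, one inclusion is (E2), and the problem is to show that
$\Evs_\psi\IC(\1_C)\neq0$ forces $C=C_\psi$. Cunningham and Ray do this in two steps. They
first obtain from \cite[Proposition 3.2.1]{CFK} the closure relations $C_\psi\leq C$ and
$\widehat C_\psi\leq\widehat C$, where the hat is the Zelevinsky involution; the second
relation rests on the compatibility of $\Evs$ with the Fourier transform. They then show
that the two relations imply $C=C_\psi$, using the order on multisegments and the
M{\oe}glin--Waldspurger algorithm, together with a reduction to trivial $\rho$. In
\cite{CR23} they extend the theorem to reducible parameters by endoscopic lifting. The second
step has since been proved for all Arthur parameters of $\GL_n$ by Riddlesden \cite{Rid} and
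by Lo \cite{Lo}, and for all reductive groups by Ciubotaru and Okada \cite{CO}, who compare
lengths of neutral elements of $\mathfrak{sl}_2$-triples. To deduce the theorem from any of
these three results, one still needs the first step.

We use neither step. If $\Evs_\psi\IC(\1_C)\neq0$, then $\xi_\psi$ must have a critical point
above $x_\psi$ on a resolution of $\overline C$. Such a point is a flag lowered by $x_\psi$
and preserved by $\xi_\psi$, and a degree count shows that this flag exists only when
$C=C_\psi$.

The tools are classical. Flag resolutions of these orbit closures go back to \cite{ADK}; see
also \cite{Rei} and \cite[Section 4]{Hen}. Lemma \ref{vanishing} is a version of Lusztig's
bound on singular supports \cite[Section 13]{Lus}. The strategy of excluding a conormal
direction by showing that it has no critical point on a resolution is that of Bressler,
Finkelberg and Lunts \cite{BFL}, and resolutions are used to compute $\Evs$ in examples in
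\cite{CFMMX} and \cite{CFK}. Our contribution is Lemma \ref{key}, which shows that for
irreducible $\psi$ the resolution by kernel flags excludes every orbit other than $C_\psi$.

The paper is arranged as follows. Section \ref{moduli} describes $V$, $x_\psi$ and
$\xi_\psi$ in terms of a truncated polynomial ring. Section \ref{flags} introduces kernel
flags and carries out the degree count. Section \ref{cycles} relates these flags to vanishing
cycles, and Section \ref{proof} deduces the theorem.

\section{A polynomial model for the moduli space}\label{moduli}

Consider the graded ring
\[
M=\CC[X,Y]/(X^{d+1},Y^{a+1})=\bigoplus_{r=-a}^{d}M_r,\qquad \deg X=1,\quad\deg Y=-1.
\]
Let $\End(M)_s$ be the space of linear maps $M\to M$ of degree $s$. We also write $X$ and $Y$
for the operators of multiplication by these elements.

\begin{lemma}\label{model}
There are identifications
\[
V=\End(M)_1,\qquad V^*=\End(M)_{-1},\qquad H=\prod_r\GL(M_r),
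\]
under which $x_\psi=X$ and $\xi_\psi=Y$. They respect the action of $H$ and, up to the factor
$\dim\rho$, the trace pairing.
\end{lemma}

\begin{proof}
Choose a lowest weight vector $v$ of $\Sym^d$ and a highest weight vector $v'$ of $\Sym^a$,
and identify $M$ with $\Sym^d\otimes\Sym^a$ by $X^iY^k\mapsto e^iv\otimes f^kv'$. By
\eqref{psi} we have $x_\psi=1\otimes X$, $\xi_\psi=1\otimes Y$ and
\[
\lambda=\bigoplus_r\rho\,|\cdot|^{\,r+(a-d)/2}\otimes M_r .
\]
The twists of $\rho$ in this sum are irreducible, and pairwise non-isomorphic because their
determinants differ. By Schur's lemma, for $s\in\mathbb Z$ the intertwining maps from
$\lambda|\cdot|^s$ to $\lambda$ are exactly the maps $1\otimes x$ with $x\in\End(M)_s$. Take
$s=1,-1,0$.
\end{proof}

Thus $V$ is the space of representations $M_{-a}\to\cdots\to M_d$ of an equioriented quiver
of type $A$. By the graded Jordan normal form, these are classified by the ranks of the
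composites $M_r\to M_{r+j}$; see \cite{ADK}. In other words, for $x,z\in V$,
\begin{equation}\label{orbits}
H\cdot x=H\cdot z\iff \dim(M_r\cap\ker x^j)=\dim(M_r\cap\ker z^j)\ \text{ for all }r,j.
\end{equation}

\section{From orbits to flags}\label{flags}

\begin{definition}
Let $C$ be an $H$-orbit in $V$. A \emph{flag of type $C$} is a chain
$K=(0=K_0\subseteq K_1\subseteq\cdots)$ of graded subspaces of $M$ of the form
$K_j=\ker z^j$, for some $z\in C$. Note that $K_j=M$ for large $j$. A linear map $u:M\to M$
\emph{preserves} $K$ if $uK_j\subseteq K_j$ for all $j$, and \emph{lowers} $K$ if
$uK_j\subseteq K_{j-1}$ for all $j\geq1$.
\end{definition}

\begin{lemma}\label{key}
If some flag of type $C$ is lowered by $X$ and preserved by $Y$, then $C=C_\psi$.
\end{lemma}

\begin{proof}
Write the flag as $K_j=\ker z^j$ with $z\in C$. Since $X$ lowers it, $K_j\subseteq\ker X^j$.
Conversely, $\ker X^j$ is spanned by the monomials $X^iY^k$ with $i+j>d$. For such $i$, the
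map $z^j$ sends the element $X^i\in M_i$ into $M_{i+j}=0$. So $X^i\in K_j$, and then
$X^iY^k\in K_j$ because $Y$ preserves $K_j$. Hence $\ker z^j=\ker X^j$ for all $j$, and
$C=C_\psi$ by \eqref{orbits}.
\end{proof}

\begin{example}\label{gl4}
For $\GL_4$ with $a=d=1$, we have $M_{-1}=\langle Y\rangle$, $M_0=\langle 1,XY\rangle$ and
$M_1=\langle X\rangle$. Let $C=\{z\in V:z^2\neq0\}$ be the open orbit. The flags of type $C$
are
\[
0\subset L\oplus M_1\subset M_0\oplus M_1\subset M,
\]
with $L$ a line in $M_0$. None is preserved by $Y$, since $M_0\oplus M_1$ contains $1$ but
not $Y$.
\end{example}

\section{Flags and vanishing cycles}\label{cycles}

\subsection{Resolution of an orbit closure}
Fix an orbit $C$. The flags of type $C$ form a single $H$-orbit $\mathcal F_C$, which is a
product of partial flag varieties of the spaces $M_r$. Set
\[
U_K=\{x\in V: x\text{ lowers }K\},\qquad
\widetilde C=\{(K,x)\in\mathcal F_C\times V: x\in U_K\}.
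\]
Then $\widetilde C$ is a homogeneous vector bundle over $\mathcal F_C$ with fibres $U_K$, so
it is smooth and irreducible. The projection $p:\widetilde C\to V$ is proper because
$\mathcal F_C$ is projective.

\begin{lemma}\label{resolution}
The map $p$ has image $\overline C$ and is an isomorphism over $C$.
\end{lemma}

\begin{proof}
For $(K,x)\in\widetilde C$ we have $K_j\subseteq\ker x^j$ for all $j$. By \eqref{orbits},
$x\in C$ exactly when all these inclusions are equalities. So $x\mapsto((\ker x^j)_j,x)$ is
inverse to $p$ over $C$. Equality is an open condition, so $p^{-1}(C)$ is dense in
$\widetilde C$, and the closed set $p(\widetilde C)$ is $\overline C$.
\end{proof}

\subsection{Lemma about vanishing cycles}
Let $\xi$ be a regular function on a complex variety. We extend its vanishing cycles by zero
outside $\xi^{-1}(0)$, and recall three standard properties; see
\cite[Section 4.2 and Theorem 5.2.21]{Dim}.
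\begin{itemize}
\item[(V1)] On a smooth variety, $\RPhi_\xi\1$ is zero at every point where
$\mathrm d\xi\neq0$.
\item[(V2)] If $p$ is proper, then $\RPhi_\xi\circ\,\mathrm Rp_*\cong
\mathrm Rp_*\circ\RPhi_{\xi\circ p}$.
\item[(V3)] The functor $\RPhi_\xi[-1]$ is exact for the perverse $t$-structure.
\end{itemize}

\begin{lemma}\label{vanishing}
Let $x\in V$ and $\xi\in V^*$. If $(\RPhi_\xi\IC(\1_C))_x\neq0$, then some flag of type $C$
is lowered by $x$ and preserved by $\xi$.
\end{lemma}

\begin{proof}
Let $Z\subseteq\widetilde C$ be the critical locus of $\xi\circ p$. By (V1) and (V2),
$\RPhi_\xi(\mathrm Rp_*\1)$ is zero on the open set $V\setminus p(Z)$. By (V3), so is
$\RPhi_\xi\mathcal P$ for every composition factor $\mathcal P$ of the perverse sheaf
${}^{\mathrm p}\mathcal H^0(\mathrm Rp_*\1[\dim C])$. By Lemma \ref{resolution}, this
perverse sheaf is supported on $\overline C$ and restricts to $\1_C[\dim C]$ on $C$, so
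$\IC(\1_C)$ is one of its composition factors. The hypothesis therefore gives a point
$(K,x)\in Z$.

By the definition of $\widetilde C$, the map $x$ lowers $K$. On the fibre $U_K$, the function
$\xi\circ p$ is the linear form $u\mapsto\tr(\xi u)$. This form has a critical point, so it
is zero. Now let $\mathfrak n$ be the space of all linear maps $M\to M$ lowering $K$. It is
graded, because $K$ is, and its component of degree $1$ is $U_K$. Its other components are
trace-orthogonal to $\xi$ because $\xi$ has degree $-1$. So $\xi\in\mathfrak n^\perp$.
Finally, $\mathfrak n$ consists of the strictly block upper triangular matrices in a basis
adapted to $K$, so $\mathfrak n^\perp$ consists of the block upper triangular ones. Hence
$\xi$ preserves $K$.
\end{proof}

\section{Proof of Vogan's conjecture for irreducible parameters}\label{proof}

\begin{theorem}\label{main}
For every irreducible Arthur parameter $\psi$ of $G=\GL_n$ over $F$,
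\[
\Pi_\psi(G(F))=\Pi^{\ABV}_{\phi_\psi}(G(F)).
\]
\end{theorem}

\begin{proof}
The left side is $\{\pi_\psi\}$, and $\pi_\psi$ lies in the right side by (E2). Let $\pi$ be
any element of the right side. By (E1) and Lemma \ref{model},
$(\RPhi_Y\IC(\1_{C_\pi}))_X\neq0$. By Lemma \ref{vanishing}, some flag of type $C_\pi$ is
lowered by $X$ and preserved by $Y$. Lemma \ref{key} gives $C_\pi=C_\psi$, so
$\pi=\pi_\psi$.
\end{proof}

\begin{remark}
Lemma \ref{key} does not extend to all reducible parameters. The parameter
$\psi(w,g_1,g_2)=\Sym^2(g_2)\oplus1$ has the Vogan variety of Example \ref{gl4}, and
$x_\psi=0$. If $K_1$ is the summand $\Sym^2$, then $0\subset K_1\subset\CC^4$ is lowered by
$x_\psi$ and preserved by $\xi_\psi$, yet it is the kernel flag of a nonzero element of $V$.
For Vogan's conjecture in the reducible case we refer to \cite{CR23}, \cite{Rid} and
\cite{Lo}.
\end{remark}

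\begin{thebibliography}{CFMMX22}

\bibitem[ADK81]{ADK} S.~Abeasis, A.~Del Fra and H.~Kraft, \emph{The geometry of
representations of $A_m$}, Math. Ann. \textbf{256} (1981), 401--418.

\bibitem[Art13]{Art} J.~Arthur, \emph{The endoscopic classification of representations:
orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. \textbf{61}, 2013.

\bibitem[BFL90]{BFL} P.~Bressler, M.~Finkelberg and V.~Lunts, \emph{Vanishing cycles on
Grassmannians}, Duke Math. J. \textbf{61} (1990), 763--777.

\bibitem[CO26]{CO} D.~Ciubotaru and E.~Okada, \emph{Microlocal Arthur packets as a
quasi-canonical basis of stable distributions}, arXiv:2610.16931.

\bibitem[CFK22]{CFK} C.~Cunningham, A.~Fiori and N.~Kitt, \emph{Appearance of the
Kashiwara--Saito singularity in the representation theory of $p$-adic $\GL_{16}$},
Pacific J. Math. \textbf{321} (2022), no.~2.

\bibitem[CFMMX22]{CFMMX} C.~Cunningham, A.~Fiori, A.~Moussaoui, J.~Mracek and B.~Xu,
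\emph{Arthur packets for $p$-adic groups by way of microlocal vanishing cycles of perverse
sheaves, with examples}, Mem. Amer. Math. Soc. \textbf{276} (2022), no.~1353.

\bibitem[CR22]{CR22} C.~Cunningham and M.~Ray, \emph{Proof of Vogan's conjecture on Arthur
packets: irreducible parameters of $p$-adic general linear groups}, arXiv:2206.01027.

\bibitem[CR23]{CR23} C.~Cunningham and M.~Ray, \emph{Proof of Vogan's conjecture on Arthur
packets for $\GL_n$ over $p$-adic fields}, arXiv:2302.10300.

\bibitem[Dim04]{Dim} A.~Dimca, \emph{Sheaves in topology}, Universitext, Springer, 2004.

\bibitem[Hen01]{Hen} A.~Henderson, \emph{Two-row nilpotent orbits of cyclic quivers},
arXiv:math/0111184.

\bibitem[Lo24]{Lo} C.-H.~Lo, \emph{Vogan's conjecture on local Arthur packets of $p$-adic
$\GL_n$ and a combinatorial lemma}, Pacific J. Math. \textbf{333} (2024), no.~2.

\bibitem[Lus91]{Lus} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping
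algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem[Rei01]{Rei} M.~Reineke, \emph{Quivers, desingularizations and canonical bases},
arXiv:math/0104284.

\bibitem[Rid23]{Rid} C.~Riddlesden, \emph{Combinatorial approach to ABV-packets for
$\GL_n$}, arXiv:2304.09598.

\bibitem[Vog93]{Vog} D.~Vogan, \emph{The local Langlands conjecture}, in Representation
theory of groups and algebras, Contemp. Math. \textbf{145}, Amer. Math. Soc., 1993, 305--379.

\end{thebibliography}

\end{document}
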